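\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\Roman{enumi}}
\newcommand{\defi}{\stackrel{\textup{\tiny def}}{=}}
\newcommand{\T}{\mathcal T}
\newcommand{\BT}{\mathbb B(\mathcal T)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title[Negative squares: the multiscale case]{Schur multipliers, negative squares and Pick matrices of bounded size: the multiscale case}
\author{Claude}
\date{Autonomous unpublished manuscript}
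\subjclass{Primary: 47A57; Secondary: 47B50, 93B28.}
\keywords{homogeneous tree, Schur multiplier, Pick matrix, negative squares.}

\begin{abstract}
Alpay, Dijksma and Volok characterized the Schur multipliers on a homogeneous tree of order $q$ by the positivity of a kernel on a generalized disk. We extend their theorem to any number of negative squares and to arbitrary mappings on arbitrary subsets of the disk, by means of a Kre\u{\i}n--Langer representation of minimal degree. We then find the exact number of nodes needed to verify that the kernel has at most $\kappa$ negative squares. It is $\kappa+2$ if $q\ge2$ and $\max(3,2\kappa+2)$ if $q=1$. On a subset with nonempty interior at most one more node is needed, and this bound is sharp. For $q\ge2$, positivity at pairs of points of a connected open set already forces an extension to a Schur multiplier.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}
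The subject of this paper is the class of causal contractions on $\ell_2(\T)$, where $\T$ is a homogeneous tree of order $q\ge1$, so that each node has $q+1$ neighbours. Such operators describe multiscale linear systems; see \cite{bnw}. Alpay, Dijksma and Volok \cite{adv} call them Schur multipliers. They attach to each Schur multiplier $S$ a point evaluation $c\mapsto S^\wedge(c)$, defined on a generalized disk $\BT$ and taking values in an algebra of constants $\mathcal C$. Their realization theory rests on the following result \cite[Theorem 6.2]{adv}: a mapping $s:\BT\to\mathcal C$ is the point evaluation of a Schur multiplier if and only if the kernel
\begin{equation}\label{ker}
K_s(c,d)\defi\sum_{k=0}^\infty(c\alpha)^k\big(I-s(c)s(d)^*\big)(d\alpha)^{k*}
\end{equation}
is positive. We improve this theorem in three respects. The kernel may have negative squares, the mapping may be given on a part of $\BT$ only, and it is enough to test Pick matrices of a bounded size, which we determine.\\

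It is useful to look first at the stationary single-scale setting, where the kernel is $(1-s(z)\overline{s(w)})/(1-z\overline w)$ on the unit disk $\mathbb D$. By the theorem of Kre\u{\i}n and Langer \cite{kl}, a meromorphic $s$ gives $\kappa$ negative squares if and only if it is a coprime quotient of a Schur function by a Blaschke product of degree $\kappa$. Hindmarsh \cite{hind} proved that positivity of the $3\times3$ Pick matrices implies analyticity; for other spaces see \cite{ahmr}. Bolotnikov, Kheifets and Rodman \cite{bkr} joined these two results. They showed that a function on $\mathbb D$ gives $\kappa$ negative squares if and only if the largest number of negative eigenvalues equals $\kappa$ both for its Pick matrices of size $2\kappa$ and for those of size $2\kappa+3$.

On a smaller disk no bounded size is sufficient. Indeed, for fixed $N$, the polynomials of degree less than $N$ which interpolate $(z-\frac34)^{-1}$ at $N$ points of $|z|<\frac12$ are uniformly bounded on $\mathbb D$. Hence, for small $\varepsilon>0$, the function $\varepsilon(z-\frac34)^{-1}$ has positive $N\times N$ Pick matrices on $|z|<\frac12$, but it does not extend to a Schur function.\\

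In the non-stationary single-scale setting the point evaluation goes back to \cite{add}, and Nevanlinna--Pick theorems are given in \cite{dd} and \cite{ffgk}. Kernel characterizations for $W^*$-correspondences were obtained by Muhly and Solel \cite{ms} and by Ball, Biswas, Fang and ter Horst \cite{bbfh}. All these criteria require the positivity of the whole kernel. Time-varying Schur--Takagi and Hankel-norm problems are solved in \cite{dv} under nondegeneracy assumptions.\\

In the multiscale setting the kernel \eqref{ker} splits along the horocycles of $\T$, and so it has a number of negative squares $\nu_n$ at each level $n\in\mathbb Z$. Our first result, Theorem \ref{kl}, applies to every mapping $s$ on every set $\Omega\subset\BT$. It says that $\nu_n$ is the least degree at level $n$ of an inner operator $\Theta$ for which
\[(s(c)\Theta)^\wedge(c)=S^\wedge(c),\quad c\in\Omega,\]
with a causal contraction $S$, and that one pair $\Theta,S$ attains the minimum at all levels. The case $\nu_n\equiv0$ amounts to the non-stationary Nevanlinna--Pick theorem. The proof adapts the maximal subspace method of Ball and Helton \cite{bh}. Nested subspaces take the place of invariant ones, and this avoids the difficulties of the stationary indefinite problem discussed in \cite{adr}.

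Our main result, Theorem \ref{main}, concerns the least number of nodes $N(\Omega,\kappa)$ which suffices to verify that $\nu_n\le\kappa$:
\[
\begin{array}{l|c|c}
 & q\ge2 & q=1\\ \hline
\Omega=\BT & \kappa+2 & \max(3,2\kappa+2)\\
\Omega=\{c:\|c\|<1\},\ \kappa\ge1 & \kappa+3 & 2\kappa+3\\
\Omega\text{ open and connected},\ \kappa=0 & 2 & 3
\end{array}
\]
For every $\Omega$ with nonempty interior, $N(\Omega,\kappa)$ is either $N(\BT,\kappa)$ or $N(\BT,\kappa)+1$; we do not decide between these two values for every individual set. Thus, in contrast to the disk $\mathbb D$, a test of bounded size on a small open set controls the whole kernel. No regularity of $s$ is assumed, and none follows when $\kappa\ge1$ (see Remark \ref{wild}). For this reason the method of \cite{bkr}, which reduces the question to analytic functions, is replaced here by arguments of Helly type.\\

The plan of the paper is the following. Section \ref{s2} fixes the notation and contains three general lemmas. The Kre\u{\i}n--Langer representation is proved in Section \ref{s3}. In Section \ref{s4} we state the main theorem and prove its upper bounds for $q\ge2$. The upper bounds for $q=1$ are proved in Section \ref{s5}, and the lower bounds in Section \ref{s6}.

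\section{Point evaluation and negative squares}\label{s2}
We recall the setting of \cite{adv}. A boundary point of $\T$ is fixed. Each node $t$ has one neighbour in the direction of this point, and its other neighbours are denoted by $t\alpha_1,\dots,t\alpha_q$. The tree is the disjoint union of the horocycles $\mathfrak h_n$, $n\in\mathbb Z$, numbered so that $\mathfrak h_n\alpha_j\subset\mathfrak h_{n+1}$. We set
\[E_n\defi\ell_2(\mathfrak h_n),\qquad L_n\defi\bigoplus_{m\ge n}E_m,\]
and denote by $P_n$ the orthogonal projection onto $E_n$. Note that $\dim E_n=1$ if $q=1$, and $\dim E_n=\infty$ if $q\ge2$. A bounded operator on $\ell_2(\T)$ is {\em causal} if it leaves every $L_n$ invariant, and a causal contraction is a {\em Schur multiplier}. The algebra $\mathcal C$ consists of the bounded operators which commute with every $P_n$.

The column $\alpha$ of the primitive shifts $(\alpha_jf)(t)=f(t\alpha_j)$ is a unitary operator from $\ell_2(\T)$ onto $\ell_2(\T)^q$. Therefore
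\[c\mapsto W_c\defi c\alpha\]
is an isometric bijection from the rows $c\in\mathcal C^q$ onto the bounded operators $W$ such that $WE_{n+1}\subset E_n$ for all $n$. We shall define points $c$ by prescribing $W_c$ or $W_c^*$. The disk $\BT$ consists of those $c$ for which $W_c$ has spectral radius less than $1$. It is open, and it contains the open unit ball and every $c$ with nilpotent $W_c$.

For $c\in\BT$, $f\in L_n$ and $\xi\in E_n$ we put
\[f^\wedge_n(c)\defi\sum_{k\ge0}W_c^kP_{n+k}f\in E_n,\qquad x_c(\xi)\defi\sum_{k\ge0}W_c^{*k}\xi\in L_n.\]
Then $\ip{f^\wedge_n(c)}{\xi}=\ip{f}{x_c(\xi)}$ and
\begin{equation}\label{rec}
f^\wedge_n(c)=P_nf+W_c\,(f-P_nf)^\wedge_{n+1}(c).
\end{equation}
The point evaluation of a causal operator $S$ is given by
\begin{equation}\label{eval}
S^\wedge(c)u=(Su)^\wedge_n(c),\quad u\in E_n.
\end{equation}

Let $\Omega\subset\BT$ and let $s:\Omega\to\mathcal C$ be any mapping. With $y_c(\xi)\defi s(c)^*x_c(\xi)$ we have
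\begin{equation}\label{gram}
\ip{K_s(c,d)\eta}{\xi}=\ip{x_d(\eta)}{x_c(\xi)}-\ip{y_d(\eta)}{y_c(\xi)},\quad\xi,\eta\in E_n.
\end{equation}

\begin{definition}
For $A\subset\Omega$, the {\em number of negative squares at level $n$}, $\nu_n(s,A)$, is the supremum of the number of negative eigenvalues of the matrices $\big(\ip{K_s(c_i,c_j)\xi_j}{\xi_i}\big)_{i,j}$, where $c_i\in A$ (repetitions are allowed) and $\xi_i\in E_n$.
\end{definition}

If $A$ is finite, this is the number of negative squares of the {\em Pick matrix} $\big(K_s(c,d)|_{E_n}\big)_{c,d\in A}$ with nodes $A$. Positivity of $K_s$ is defined in \cite{adv} by testing against Hilbert--Schmidt constants. Testing column by column, one sees that it means $\nu_n(s,\Omega)=0$ for all $n$.

A subspace of a direct sum of two Hilbert spaces is called {\em negative} if $\|x\|<\|y\|$ for all its nonzero elements $(x,y)$. By \eqref{gram}, $\nu_n(s,A)$ is the supremum of the dimensions of the negative subspaces of
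\[\mathcal G_n(A)\defi\spa\{(x_c(\xi),y_c(\xi)):c\in A,\ \xi\in E_n\}.\]
We also need the closed subspace
\begin{align*}
\mathcal N_n(A)&\defi\{(f,g)\in L_n\oplus L_n:\ip xf=\ip yg\ \ \forall(x,y)\in\mathcal G_n(A)\}\\
&=\{(f,g)\in L_n\oplus L_n:f^\wedge_n(c)=(s(c)g)^\wedge_n(c)\ \ \forall c\in A\}.
\end{align*}
In view of \eqref{rec},
\begin{equation}\label{nest}
\mathcal N_{n+1}(A)\subset\mathcal N_n(A).
\end{equation}

\begin{lemma}\label{dual}
Let $R$ be a linear subspace of $H_1\oplus H_2$, where $H_1,H_2$ are Hilbert spaces, and let $0\le\kappa<\infty$. For a subspace $Y\subset H_2$ of dimension $\kappa+1$ consider the condition
\begin{equation}\label{star}
\exists f\in H_1,\ b\in Y:\quad\|f\|\le\|b\|=1,\quad\ip xf=\ip yb\ \ \forall(x,y)\in R.
\end{equation}
\begin{enumerate}
\item If $R$ has no negative subspace of dimension $\kappa+1$, then \eqref{star} holds for every such $Y$.
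\item If $R$ has a negative subspace of dimension $\kappa+1$, then the second components of its elements form a space $Y$ of dimension $\kappa+1$ for which \eqref{star} fails.
\end{enumerate}
\end{lemma}
\begin{proof}
(I) Let $R_-\subset R$ be a negative subspace of the largest dimension, and let $R_+$ be its orthogonal complement in $R$ for the form $\ip x{x'}-\ip y{y'}$. Then $R=R_-+R_+$ and $\|y\|\le\|x\|$ on $R_+$. So there is a contraction $U:H_1\to H_2$ with $y=Ux$ on $R_+$. For every $b$, the identity $\ip x{U^*b}=\ip yb$ holds on $R_+$. Its validity on $R_-$ imposes at most $\kappa$ linear conditions on $b$, and these are met by a unit vector of $Y$.

(II) The map $(x,y)\mapsto y$ is injective on a negative subspace. If $f,b$ satisfied \eqref{star}, the element $(x,b)$ of this subspace would give $1=\ip xf\le\|x\|<1$.
\end{proof}

\begin{lemma}\label{weak}
Let orthogonal projections $\Pi_i$ of rank at most $r\le\infty$ converge weakly to $\Pi$. Then $\Pi$ has rank at most $r$, and $\|\Pi_iw\|\to0$ if and only if $\Pi w=0$. Every weak limit of vectors $z_i\in\ran\Pi_i$ is orthogonal to $\ker\Pi$.
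\end{lemma}
\begin{proof}
For finite $r$ the minors of order $r+1$ of $\Pi$ vanish. The other statements follow from $\|\Pi_iw\|^2=\ip{\Pi_iw}w$ and $\ip{z_i}w=\ip{z_i}{\Pi_iw}$.
\end{proof}

\begin{lemma}\label{pert}
Let $d\ge1$ and let $m$ be a positive integer with $m\le\dim E_0$.
\begin{enumerate}
\item By an arbitrarily small change of $W_c^*$ on $E_0\oplus\dots\oplus E_{d-1}$ one can achieve that $W_c^{*d}|_{E_0}$ has rank at least $m$.
\item If $\Omega$ has nonempty interior, then every $m$-dimensional subspace $V$ of $E_0\oplus\dots\oplus E_{d-1}$ is contained in $x_c(E_0)+x_{c'}(E_0)$ for some $c,c'\in\Omega$. In particular, the spaces $x_c(E_0)$, $c\in\Omega$, span a dense subspace of $L_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(I) Choose $m$-dimensional subspaces of $E_0,\dots,E_d$, and let $J$ map each of the first $d$ of them isometrically onto the next one and vanish on the orthogonal complement of their sum. An $m\times m$ minor of $(W_c^*+\lambda J)^d|_{E_0}$ is then a monic polynomial in $\lambda$, so it is nonzero for small $\lambda\ne0$.

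(II) By (I) there are an interior point $c$ and a linear map $\xi:V\to E_0$ such that $W_c^{*d}\xi$ is injective. For small $\delta>0$ the maps $T_kh=W_c^{*k}\xi(h)+\delta P_kh$, $0\le k<d$, are bounded below on $V$, uniformly in $\delta$. Define $\Delta$ by
\[\Delta T_kh=\delta(P_{k+1}h-W_c^*P_kh),\quad h\in V,\ 0\le k<d,\]
and by zero on the orthogonal complement of these vectors. Then $\|\Delta\|=O(\delta)$, so $W_{c'}^*=W_c^*+\Delta$ defines a point of $\Omega$. We have $x_{c'}(T_0h)=x_c(\xi(h))+\delta h$.
\end{proof}

\section{The Kre\u{\i}n--Langer representation}\label{s3}
When $q=1$, a varying number of negative squares requires inputs of varying dimension. We therefore consider bounded operators $S$ from a graded Hilbert space $\mathcal F=\bigoplus_{n\in\mathbb Z}F_n$ to $\ell_2(\T)$. Such an operator is {\em causal} if $SF_n\subset L_n$ for all $n$, and then $S^\wedge(c)$ is defined by \eqref{eval} for $u\in F_n$. A causal isometry $\Theta$ is called {\em inner}, and its {\em degree at level $n$} is
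\[\deg_n\Theta\defi\dim\Big(L_n\ominus\bigoplus_{m\ge n}\Theta F_m\Big).\]

\begin{theorem}\label{kl}
Let $\Omega\subset\BT$ and $s:\Omega\to\mathcal C$ be arbitrary, and write $\nu_n=\nu_n(s,\Omega)\le\infty$.
\begin{enumerate}
\item If an inner $\Theta$ and a causal contraction $S$, defined on the same graded space $\mathcal F$, satisfy
\begin{equation}\label{rep}
(s(c)\Theta)^\wedge(c)=S^\wedge(c)\quad\forall c\in\Omega,
\end{equation}
then $\nu_n\le\deg_n\Theta$ for all $n$.
\item There exists such a pair with $\nu_n=\deg_n\Theta$ for all $n$.
\item If all $\nu_n$ are finite, then $\dim F_n=\infty$ for $q\ge2$, and $\dim F_n=1+\nu_{n+1}-\nu_n$ for $q=1$. Thus, if $q\ge2$ or $\nu_n$ is constant, one can take $F_n=E_n$, and $\Theta,S$ are Schur multipliers. If all $\nu_n$ vanish, one can take $\Theta=I$.
\end{enumerate}
\end{theorem}

We write $\mathcal N_n=\mathcal N_n(\Omega)$ and call a subspace of $\mathcal N_n$ {\em contractive} if $\|f\|\le\|g\|$ on it. A maximal contractive subspace is closed, so it has the form $\{(Tg,g):g\in\mathcal D\}$, where $\mathcal D\subset L_n$ is closed and $T:\mathcal D\to L_n$ is a contraction. The proof of the theorem is based on the next lemma, a version of Phillips' extension of dual pairs \cite{ph}.

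\begin{lemma}\label{maxi}
For a maximal contractive subspace of $\mathcal N_n$ we have $\dim(L_n\ominus\mathcal D)\le\nu_n$.
\end{lemma}
\begin{proof}
Let $\mathcal M=L_n\ominus\mathcal D$ and suppose that $\dim\mathcal M>\nu_n$. Put $\Delta=(I-TT^*)^{1/2}$. Every $(x,y)\in\mathcal G_n(\Omega)$ satisfies $P_{\mathcal D}y=T^*x$, and hence
\[\|x\|^2-\|y\|^2=\|\Delta x\|^2-\|P_{\mathcal M}y\|^2.\]
So Lemma \ref{dual} (I) applies to the space of the pairs $(\Delta x,P_{\mathcal M}y)$. It gives $a\in L_n$ and $b\in\mathcal M$ with $\|a\|\le\|b\|=1$ and $(\Delta a,b)\in\mathcal N_n$. The row $\begin{pmatrix}T&\Delta\end{pmatrix}$ is a coisometry, and therefore
\[\|Tg+\lambda\Delta a\|^2\le\|g\|^2+|\lambda|^2=\|g+\lambda b\|^2,\quad g\in\mathcal D,\ \lambda\in\mathbb C.\]
This contradicts the maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kl}]
(I) Put $\mathcal D_n=\bigoplus_{m\ge n}\Theta F_m$ and $\mathcal M_n=L_n\ominus\mathcal D_n$. The relation \eqref{rep} says that $(Su,\Theta u)\in\mathcal N_m$ for $u\in F_m$. By \eqref{nest},
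\begin{equation}\label{pair}
\ip x{Su}=\ip y{\Theta u},\quad(x,y)\in\mathcal G_n(\Omega),\ u\in\bigoplus_{m\ge n}F_m.
\end{equation}
Hence $\|P_{\mathcal D_n}y\|\le\|x\|$, and the map $(x,y)\mapsto P_{\mathcal M_n}y$ is injective on every negative subspace of $\mathcal G_n(\Omega)$.

(II) Fix $i\in\mathbb N$. Using \eqref{nest} and Zorn's lemma, choose successively for $n=i,i-1,\dots$ a maximal contractive subspace of $\mathcal N_n$ which contains the one chosen before. We obtain subspaces $\mathcal D_i^i\subset\mathcal D_{i-1}^i\subset\cdots$ and one contraction $T^i$ on $\ell_2(\T)$ such that $(T^ig,g)\in\mathcal N_n$ for $g\in\mathcal D_n^i$. By Lemma \ref{maxi}, the projection $\Pi_n^i$ of $L_n$ onto $L_n\ominus\mathcal D_n^i$ has rank at most $\nu_n$.

Along a subsequence, $T^i\to T$ and $\Pi_n^i\to\Pi_n$ weakly for all $n$. Put $\mathcal D_n=\ker\Pi_n\subset L_n$. By Lemma \ref{weak}, this space has codimension at most $\nu_n$ in $L_n$, and it consists of the $g\in L_n$ with $\dist(g,\mathcal D_n^i)\to0$. Hence $\mathcal D_{n+1}\subset\mathcal D_n$. If $g\in\mathcal D_n$, then $g^i=g-\Pi_n^ig$ tends to $g$ in norm and $T^ig^i$ tends to $Tg$ weakly. Thus $(Tg,g)\in\mathcal N_n$.

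Let $F_n=\mathcal D_n\ominus\mathcal D_{n+1}$, let $\Theta$ be the inclusion of $\mathcal F$ in $\ell_2(\T)$, and let $S=T\Theta$. These operators are causal and satisfy \eqref{rep}. Since $\bigcap_n\mathcal D_n=\{0\}$, we have $\bigoplus_{m\ge n}F_m=\mathcal D_n$. So $\deg_n\Theta\le\nu_n$, and equality holds by (I).

(III) The space $L_n\ominus\mathcal D_{n+1}$ has the two decompositions
\begin{equation}\label{two}
\mathcal M_n\oplus F_n=\mathcal M_{n+1}\oplus E_n,
\end{equation}
and we compare dimensions. If all $\nu_n$ vanish, then $F_n=E_n$ and $\Theta=I$.
\end{proof}

The identity \eqref{two} defines a unitary operator
\[\begin{pmatrix}\mathsf A_n&\mathsf B_n\\ \mathsf C_n&\mathsf D_n\end{pmatrix}:\begin{pmatrix}\mathcal M_n\\ F_n\end{pmatrix}\longrightarrow\begin{pmatrix}\mathcal M_{n+1}\\ E_n\end{pmatrix},\]
that is, a lossless system with states of dimension $\nu_n$. It expresses $s$ through $S$, and $K_s$ through the de Branges--Rovnyak kernel $K_{S^\wedge}$.

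\begin{proposition}
Let $\Theta,S$ be the pair constructed above, and define $Z_n(c):\mathcal M_n\to E_n$ by $Z_n(c)g=(s(c)g)^\wedge_n(c)$. Then for $c,d\in\Omega$
\begin{align*}
s(c)|_{E_n}&=Z_n(c)\mathsf C_n^*+S^\wedge(c)\mathsf D_n^*,\\
W_cZ_{n+1}(c)&=Z_n(c)\mathsf A_n^*+S^\wedge(c)\mathsf B_n^*,\\
K_s(c,d)|_{E_n}&=K_{S^\wedge}(c,d)|_{E_n}-Z_n(c)Z_n(d)^*.
\end{align*}
\end{proposition}
\begin{proof}
Apply \eqref{rec} to $s(c)g$, with $g$ in the space \eqref{two}. In view of \eqref{rep}, this gives
\[\begin{pmatrix}Z_n(c)&S^\wedge(c)\end{pmatrix}=\begin{pmatrix}W_cZ_{n+1}(c)&s(c)\end{pmatrix}\begin{pmatrix}\mathsf A_n&\mathsf B_n\\ \mathsf C_n&\mathsf D_n\end{pmatrix},\]
and the first two identities follow. For $\xi\in E_n$, the relations \eqref{pair} and \eqref{rec} show that the components of $y_c(\xi)$ in $\mathcal D_n$ and $\mathcal M_n$ are $S^\wedge(c)^*x_c(\xi)$ and $Z_n(c)^*\xi$. The last identity now follows from \eqref{gram}.
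\end{proof}

\begin{remark}\label{wild}
Let $\pi$ be a projection of rank one in $\mathcal C$ and let $\varphi:\BT\to\mathbb C$ be any function. For $s(c)=\varphi(c)\pi$ all the vectors $y_c(\xi)$ lie on one line, so $\nu_n(s,\BT)\le1$. Hence, in general, \eqref{rep} does not determine $s$, and $s$ need not be continuous anywhere.
\end{remark}

\section{Pick matrices of bounded size}\label{s4}
\begin{definition}
For $\Omega\subset\BT$ and an integer $\kappa\ge0$, let $N(\Omega,\kappa)$ be the least $N$ with the following property: for every $s:\Omega\to\mathcal C$ and every $n$, if $\nu_n(s,A)\le\kappa$ for all $A\subset\Omega$ with $|A|\le N$, then $\nu_n(s,\Omega)\le\kappa$.
\end{definition}

\begin{theorem}\label{main}
Let $\Omega\subset\BT$ have nonempty interior.
\begin{enumerate}
\item If $q\ge2$, then
\[\kappa+2\le N(\Omega,\kappa)\le\kappa+3.\]
The lower bound is attained if $\Omega=\BT$, and also if $\kappa=0$ and $\Omega$ is open and connected. The upper bound is attained if $\kappa\ge1$ and $\Omega$ is the open unit ball.
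\item If $q=1$, then
\[\max(3,2\kappa+2)\le N(\Omega,\kappa)\le2\kappa+3.\]
The lower bound is attained if $\Omega=\BT$, and the upper bound is attained whenever $\Omega$ is bounded.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{kl}, this gives the following form of \cite[Theorem 6.2]{adv}. The uniqueness in it follows from Lemma \ref{pert} (II).

\begin{corollary}
Let $q\ge2$.
\begin{enumerate}
\item A mapping $s:\BT\to\mathcal C$ satisfies \eqref{rep} with Schur multipliers $S,\Theta$, where $\Theta$ is inner and $\deg_n\Theta\le\kappa$ for all $n$, if and only if all its Pick matrices with $\kappa+2$ nodes have at most $\kappa$ negative squares.
\item Let $\Omega\subset\BT$ be nonempty, open and connected. A mapping $s:\Omega\to\mathcal C$ is the restriction of the point evaluation of a Schur multiplier if and only if all its Pick matrices with two nodes are positive. This multiplier is unique.
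\end{enumerate}
\end{corollary}

We begin the proof of Theorem \ref{main} with a reformulation. After renumbering the horocycles we may take $n=0$. Let $Y$ be a finite-dimensional subspace of $L_0$. A {\em solution on $A$} is a pair $(f,b)\in\mathcal N_0(A)$ with $b\in Y$. It is {\em normalized} if $\|f\|\le\|b\|=1$, and $A$ is {\em $Y$-solvable} if there is a normalized solution on $A$. (For $Y=\{0\}$ no set is $Y$-solvable.) Limits of such pairs are taken weakly in $f$ and in norm in $b$. Every sequence of normalized pairs has a convergent subsequence, and a limit of normalized solutions on $A$ is again one.

By Lemma \ref{dual}, $\nu_0(s,A)\le\kappa$ if and only if $A$ is $Y$-solvable for every $Y$ of dimension
\[r\defi\kappa+1.\]
So, in order to prove $N(\Omega,\kappa)\le N$, it suffices to fix such a $Y$ and to show that $\Omega$ is $Y$-solvable as soon as its subsets with at most $N$ points are.

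\begin{lemma}\label{helly}
Let $A_1,A_2,\dots$ be subsets of $\Omega$ with at most $m$ points each. Suppose that the projections $Q_i$ of $L_0$ onto the closed spans of the spaces $x_c(E_0)$, $c\in A_i$, converge strongly to $I$. If all subsets of $\Omega$ with at most $m+r$ points are $Y$-solvable, then so is $\Omega$.
\end{lemma}
\begin{proof}
Let $Z_i$ be the space of the solutions $(f,b)$ on $A_i$ with $f\in\ran Q_i$. On this space $b=0$ implies $f=0$, so $\dim Z_i\le r$. We may assume that the orthogonal projections onto $Z_i$ converge weakly. By Lemma \ref{weak}, there is a space $Z$ with $\dim Z\le r$ which contains all limits of subsequences $z_i\in Z_i$. Adding points one at a time as long as the intersection decreases, we find $A_0\subset\Omega$ such that
\[|A_0|\le r,\qquad Z\cap\mathcal N_0(A_0)=Z\cap\mathcal N_0(\Omega).\]
Let $(f_i,b_i)$ be a normalized solution on $A_0\cup A_i$. Along a subsequence these pairs converge to a normalized solution $(f,b)$ on $A_0$. The pairs $(Q_if_i,b_i)\in Z_i$ have the same limit. Hence $(f,b)\in Z$, and $(f,b)$ is a solution on $\Omega$.
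\end{proof}

\begin{proposition}\label{upper}
Let $q\ge2$. Then $N(\Omega,\kappa)\le\kappa+3$ for every $\Omega$ with nonempty interior, and $N(\BT,\kappa)\le\kappa+2$.
\end{proposition}
\begin{proof}
Choose an increasing sequence of finite-dimensional spaces $V_i\subset E_0\oplus\dots\oplus E_i$ with dense union in $L_0$. Since $\dim E_0=\infty$, Lemma \ref{pert} (II) applies to each $V_i$. Hence Lemma \ref{helly} can be used with $m=2$.

For $\Omega=\BT$ we can take $m=1$. Choose isometries $J_k:V_i\to E_k$, $0\le k\le i$, with ranges orthogonal to $V_i$. The maps $T_k=P_k+i^{-1}J_k$ are injective on $V_i$. Define $W_c^*$ by $W_c^*T_kh=T_{k+1}h$ for $h\in V_i$ and $0\le k<i$, and by zero on the orthogonal complement of these vectors. Then $W_c$ is nilpotent, so $c\in\BT$, and
\[\|x_c(T_0h)-h\|=i^{-1}\sqrt{i+1}\,\|h\|,\quad h\in V_i.\]
Thus the sets $A_i=\{c\}$ satisfy the hypothesis of Lemma \ref{helly}.
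\end{proof}

\begin{proposition}\label{conn}
If $q\ge2$ and $\Omega$ is open and connected, then $N(\Omega,0)\le2$.
\end{proposition}
\begin{proof}
Let $Y=\mathbb Cb$, $\|b\|=1$, and let all two-point sets be $Y$-solvable. Then $\varphi(x_c(\xi))=\ip{y_c(\xi)}b$ is a well-defined function on the union of the spaces $x_c(E_0)$, $c\in\Omega$. It is linear on each of them, and
\begin{equation}\label{lip}
|\varphi(x)-\varphi(x')|\le\|x-x'\|.
\end{equation}
Let $U$ be an open ball with centre $c_0$ and radius $\rho$, such that the concentric open ball of radius $2\rho$ lies in $\Omega$. We claim that
\begin{equation}\label{three}
\Big|\sum_{i=1}^3\varphi(x_i)\Big|\le\Big\|\sum_{i=1}^3x_i\Big\|\quad\text{for }x_i=x_{c_i}(\xi_i),\ c_i\in U.
\end{equation}

Write $W_i=W_{c_i}$. If we replace $W_i^*$ by $W_0^*$ on $L_d$, the point stays in $U$, and $x_i$ becomes
\[\sum_{k<d}W_i^{*k}\xi_i+(I-W_0^*)^{-1}W_i^{*d}\xi_i,\]
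which tends to $x_i$ as $d\to\infty$. Since $\varphi$ is continuous, we may assume that $W_i^*=W_0^*$ on $L_d$. By Lemma \ref{pert} (I), we may also assume that $W_i^{*d}|_{E_0}$ has rank greater than $2d$. Then we can choose successively $\eta_1,\eta_2,\eta_3\in E_0$ such that $W_i^{*d}\eta_i\ne0$ and, for each $k<d$, the three vectors $W_i^{*k}\eta_i$ are orthogonal.

Take either $\zeta_i=t\eta_i$ or $\zeta_i=t\eta_i+\xi_i$, with $t$ large. For each $k<d$, the Gram matrix of the normalizations of the three vectors $W_i^{*k}\zeta_i$ is at least $\frac34I$. Define $\Delta$ to agree with $W_i^*-W_0^*$ on $W_i^{*k}\zeta_i$, $k<d$, and to vanish on the orthogonal complement of all these vectors. Then
\[\|\Delta\|\le\sqrt3\cdot\tfrac2{\sqrt3}\max_i\|W_i-W_0\|<2\rho.\]
So $W_e^*=W_0^*+\Delta$ defines a point $e\in\Omega$, and $x_e(\zeta_i)=x_{c_i}(\zeta_i)$ for $i=1,2,3$. Therefore $\varphi$ is additive on the three vectors $z_i=x_{c_i}(t\eta_i)$, and also on the three vectors $x_i+z_i$. It follows that
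\[\sum\varphi(x_i)=\sum\varphi(x_i+z_i)-\sum\varphi(z_i)=\varphi\Big(\sum(x_i+z_i)\Big)-\varphi\Big(\sum z_i\Big),\]
and \eqref{lip} gives \eqref{three}.

By \eqref{three}, all three-point subsets of $U$ are $Y$-solvable. Lemma \ref{helly} with $m=2$ now gives a normalized solution $(f_U,b)$ on $U$. By Lemma \ref{pert} (II), overlapping balls have the same $f_U$. Since $\Omega$ is connected, we obtain a normalized solution on $\Omega$.
\end{proof}

\section{The tree of integers}\label{s5}
In this section $q=1$ and $\Omega$ has nonempty interior. We identify $L_0$ with the space of square-summable sequences $(x_0,x_1,\dots)$, with standard basis $\chi_k$. If $W_c^*\chi_k=w_k\chi_{k+1}$, we put
\[x(c)\defi x_c(\chi_0)=(1,w_0,w_0w_1,\dots),\qquad y(c)\defi P_Yy_c(\chi_0),\]
and we let $R(A)$ be the span of the pairs $(x(c),y(c))$, $c\in A$. A vector $m$ with $(0,m)\in R(A)$ is called a {\em defect} of $A$. For every solution $(f,b)$ on $A$, the vector $b$ is orthogonal to the defects of $A$.

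A vector $b\in Y$ is called {\em Lipschitz} if there is a constant $C$ such that $|\ip yb|\le C\|x\|$ on $R(A)$ whenever $|A|\le2$. It is called {\em linear} if there is a solution $(f_b,b)$ on $\Omega$. By Lemma \ref{pert} (II), $f_b$ is unique.

Let $H$ be the space of finitely supported sequences $h$ with $h_0=0$. An interior point $c$ of $\Omega$ is called {\em regular} if $w_k\ne0$ for all $k\ge0$. Regular points are dense in the interior. Let $c$ be regular and $p=x(c)$. For small $\delta$, every element of the convex set
\begin{equation}\label{box}
\mathcal V=\{p+h:h\in H,\ |h_k|<\delta|p_k|\ \ \forall k\}
\end{equation}
equals $x(c')$ for a regular $c'$ with $\|c'-c\|=O(\delta)$. Indeed, it suffices to multiply $w_k$ by $(1+h_{k+1}/p_{k+1})/(1+h_k/p_k)$.

\begin{proposition}\label{gen}
If $q=1$ and $\Omega$ has nonempty interior, then $N(\Omega,\kappa)\le2\kappa+3$.
\end{proposition}
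The proof requires three lemmas.

\begin{lemma}\label{elim}
Let $B\subset\Omega$ and $N\ge2$, and let $B\cup A$ be $Y$-solvable whenever $|A|\le N$. Then one of the following holds.
\begin{enumerate}
\item There is a constant $C$ such that $\|y\|\le C\|x\|$ on $R(B\cup A)$ whenever $|A|\le2$.
\item There is a subspace $Y'$ of codimension one in $Y$ such that $B\cup A$ is $Y'$-solvable whenever $|A|\le N-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (I) fails, there are sets $A_i$ with $|A_i|\le2$ and pairs $(x_i,y_i)\in R(B\cup A_i)$ such that $x_i\to0$ and $y_i\to m\ne0$. Let $|A|\le N-2$, and let $(f_i,b_i)$ be a normalized solution on $B\cup A\cup A_i$. Then $\ip{y_i}{b_i}=\ip{x_i}{f_i}\to0$. A limit point of these solutions is a normalized solution on $B\cup A$ with $b\perp m$. We take $Y'=Y\ominus\mathbb Cm$.
\end{proof}

\begin{lemma}\label{lin}
Let every $b\in Y$ be linear and let $c_*$ be regular. If $\{c_*\}\cup A$ is $Y$-solvable whenever $|A|\le\dim Y$, then $\Omega$ is $Y$-solvable.
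\end{lemma}
\begin{proof}
Let $p=x(c_*)$. For each $b$ in a basis of $Y$, write $f_b=\gamma p+g$ with $g_0=0$. If $h\in H$ is the $i$th truncation of $g$, then $p+th\in x(\Omega)$ for small $t$. We obtain sets $A_i$ with $|A_i|\le\dim Y$ such that the projections $Q_i$ onto $\spa x(\{c_*\}\cup A_i)$ satisfy $Q_if_b\to f_b$, uniformly on the unit sphere of $Y$. If $(f_i,b_i)$ is a normalized solution on $\{c_*\}\cup A_i$, then $Q_if_{b_i}=Q_if_i$ has norm at most $1$. Hence $\|f_b\|\le1$ for any limit point $b$ of the $b_i$.
\end{proof}

\begin{lemma}\label{base}
Let every $b\in Y$ be Lipschitz. Then every regular point is a limit of regular points $c_*$ with the following property: if $Y'\subset Y$ and $\{c_*\}\cup A$ is $Y'$-solvable whenever $|A|\le2\dim Y'$, then $\Omega$ is $Y'$-solvable.
\end{lemma}
\begin{proof}
We have $y(c)=\Phi(x(c))$ with a Lipschitz map $\Phi$. Write $\varphi_b=\ip\Phi b$. Form the set \eqref{box} at the given point, with $\delta$ as small as we wish, and let $\mathcal V_d$ be the polydisk in it defined by $h_k=0$ for $k>d$. The spaces $\{b\in Y:\varphi_b\text{ is complex affine on }\mathcal V_d\}$ decrease with $d$, and we fix $d$ so large that they have become constant. By Rademacher's theorem, $\Phi|_{\mathcal V_d}$ is real differentiable at some point $p=x(c_*)\in\mathcal V_d$.

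We prove the property by induction on $\dim Y'$. For $Y'=\{0\}$ its hypothesis is never satisfied. Otherwise, apply Lemma \ref{elim} to $Y'$ with $B=\{c_*\}$. In case (II) we use the induction hypothesis. In case (I) we have, for $b\in Y'$,
\begin{equation}\label{cyl}
|\ip yb|\le C\|b\|\,\|x\|\quad\text{on }R(\{c_*,c,c'\}),\quad c,c'\in\Omega.
\end{equation}
Taking $x=0$ here, we get $\varphi_b(p+th)-\varphi_b(p)=t(\varphi_b(p+h)-\varphi_b(p))$ whenever $t\in\mathbb C$ and $p+h,p+th\in\mathcal V_d$. So $\varphi_b(p+h)-\varphi_b(p)$ equals the differential of $\varphi_b$ at $p$ applied to $h$, and this differential is complex linear. Thus $\varphi_b$ is affine on $\mathcal V_d$, and hence on $\mathcal V$. Since $\varphi_b$ is Lipschitz, there is $f\in L_0$ with $\varphi_b=\ip\cdot f$ on $\mathcal V$.

Now let $c\in\Omega$. Let $h_j\in H$ be the truncations of $x(c)-p$, and choose $t_j\ne0$ with $p+t_jh_j\in\mathcal V$. Applied to the points $p$, $x(c)$ and $p+t_jh_j$, the estimate \eqref{cyl} gives
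\[|\ip{y(c)}b-\ip{p+h_j}f|\le C\|b\|\,\|x(c)-p-h_j\|\to0.\]
So every $b\in Y'$ is linear, and Lemma \ref{lin} completes the proof.
\end{proof}

We call the points $c_*$ of Lemma \ref{base} {\em base points}.

\begin{proof}[Proof of Proposition \ref{gen}]
We show by induction on $r=\dim Y$ that $\Omega$ is $Y$-solvable if all sets with at most $2r+1$ points are. For $r=0$ the hypothesis is never satisfied. For $r\ge1$, apply Lemma \ref{elim} with $B=\emptyset$. In case (II) use the induction hypothesis, and in case (I) use a base point.
\end{proof}

On the whole disk one node can be saved.

\begin{proposition}\label{full}
If $q=1$ and $\kappa\ge1$, then $N(\BT,\kappa)\le2\kappa+2$.
\end{proposition}

The reason is the following rigidity lemma. A map $\Phi$ is called {\em homogeneous} if $\Phi(\lambda x)=\lambda\Phi(x)$ for all complex $\lambda\ne0$. The first hypothesis of the lemma says that the graph of $\Phi$ takes projective lines to plane curves. Smooth maps of this kind were studied by Timorin \cite{tim}; we do not use his results.

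\begin{lemma}\label{rigid}
Let $O$ be the complement of finitely many hyperplanes in a finite-dimensional complex vector space $V$. Let $\dim Y=2$ and let $\Phi:O\to Y$ be homogeneous. Assume the following.
\begin{enumerate}
\item For every two-dimensional subspace $\Pi$ meeting $O$ there is $b\ne0$ such that $\ip\Phi b$ agrees with a linear form on $\Pi\cap O$.
\item For some $b_0\in Y$, the function $\varphi=\ip\Phi{b_0}$ extends continuously to $V$. At some $p\in O$, the map $\Phi$ is real differentiable and the differential of $\varphi$ is not complex linear.
\end{enumerate}
Then there are a unit vector $b\in Y$ and a hyperplane $V'$ such that $\ip\Phi b$ agrees with a linear form on $O\setminus V'$.
\end{lemma}
\begin{proof}
Subtract from $\Phi$ the complex linear part of its differential at $p$. The hypotheses are preserved, and the differential becomes a conjugate linear map $\Lambda\ne0$. By homogeneity, $\Lambda p=0$.

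Let $x\in O$ and $\Lambda x\ne0$, and take $b$ from (I) for $\Pi=\spa\{p,x\}$. Differentiating at $p$, we see that the linear form in (I) is also conjugate linear, so it is zero. Thus $b$ is orthogonal to both $\Lambda x$ and $\Phi(x)$. Since $\dim Y=2$,
\[\Phi(x)=g(x)\Lambda x\quad\text{with }g(x)\in\mathbb C.\]
If $\Lambda$ has rank one, we take $b\perp\ran\Lambda$ and $V'=\ker\Lambda$.

Suppose that $\Lambda$ has rank two. Let $\Pi$ be a two-dimensional subspace which meets $O$ and on which $\Lambda$ is injective. Take $b$ and a linear form $\ell$ from (I). On $\Pi$ we write $\ip{\Lambda x}b=\overline{\mu(x)}$ and $\ip{\Lambda x}{b_0}=\overline{\mu_0(x)}$ with linear forms $\mu\ne0$ and $\mu_0$. Then $g\overline\mu=\ell$ and $g\overline{\mu_0}=\varphi$ on $\Pi\cap O$. By continuity,
\[\varphi\,\overline\mu=\ell\,\overline{\mu_0}\quad\text{on }\Pi.\]
If $\mu_0$ is a multiple of $\mu$, then $\varphi$ is linear on $\Pi$. Otherwise, choose $z,z'\in\Pi$ with $\mu(z)=0\ne\mu_0(z)$ and $\mu(z')=1$. The quotient
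\[\frac{\ell(z)+t\ell(z')}{\overline t}=\frac{\varphi(z+tz')}{\overline{\mu_0(z+tz')}}\]
has a limit as $t\to0$ in $\mathbb C$. This forces $\ell=0$, and hence $\varphi=0$ on $\Pi$. So $\varphi$ is linear on $\Pi$ in both cases. The pairs which span such a subspace $\Pi$ are dense in $V\times V$, and therefore $\varphi$ is linear on $V$. This contradicts (II).
\end{proof}

\begin{proof}[Proof of Proposition \ref{full}]
Let $\Omega=\BT$ and $r=\dim Y\ge2$, and let all sets with at most $2r$ points be $Y$-solvable. We show by induction on $r$ that $\Omega$ is $Y$-solvable.

Let $V_d=\spa\{\chi_0,\dots,\chi_d\}$, and let $O_d$ be the set of its vectors with $d+1$ nonzero coordinates. Each $x\in O_d$ with $x_0=1$ equals $x(c)$ for some $c$ with nilpotent $W_c$. We fix such a $c$, identify $x$ with it, and put $\Phi(x)=y(c)$. Then we extend $\Phi$ to $O_d$ by homogeneity.

The multiples of the vectors $x(c)$ are dense in $L_0$. So, if $b$ is Lipschitz, the function $x(c)\mapsto\ip{y(c)}b$ extends to a homogeneous Lipschitz function $\varphi_b$ on $L_0$. The vector $b$ is linear if and only if $\varphi_b$ is linear on every $V_d$. We shall use two facts.
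\begin{itemize}
\item[(a)] A Lipschitz function on an open subset of $V_d$ is holomorphic if its differential is complex linear almost everywhere, because it then satisfies the Cauchy--Riemann equations in the sense of distributions. A homogeneous holomorphic function on $V_d$ is linear.
\item[(b)] Let $Y_2\subset Y$, $\dim Y_2=2$. If hypothesis (I) of Lemma \ref{rigid} fails for $P_{Y_2}\Phi$ and some $\Pi$, then the pairs $(x,P_{Y_2}\Phi(x))$, $x\in\Pi\cap O_d$, span $\Pi\oplus Y_2$. So there are four collinear points with $x_0=1$ for which these pairs are independent. The defects of these points span a space of dimension two.
\end{itemize}

\medskip\noindent{\em The case $r=2$.}
Suppose first that every Lipschitz vector of $Y$ is linear, and apply Lemma \ref{elim} with $B=\emptyset$. In case (I) all vectors of $Y$ are Lipschitz, and in case (II) all vectors of $Y'$ are. In both cases Lemma \ref{lin} applies.

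Suppose next that a unit vector $b_0\in Y$ is Lipschitz but not linear. Put $\varphi=\varphi_{b_0}$, and take any $d$ so large that $\varphi$ is not linear on $V_d$. Let $X=\{x\in V_d:x_0=1\}$. We call three collinear points of $X\cap O_d$ a {\em curved triple} if $\varphi$ is not complex affine on them. A curved triple $\tau$ has a defect $m$ with $\ip m{b_0}\ne0$. Let $b_\tau$ be a unit vector of $Y$ orthogonal to $m$. Since $\tau\cup\{c\}$ is $Y$-solvable,
\begin{equation}\label{curved}
|\ip y{b_\tau}|\le\|x\|\quad\text{on }R(\tau\cup\{c\}),\quad c\in\Omega.
\end{equation}
The vectors $b_\tau,b_0$ form a basis of $Y$, so one curved triple gives $\|y(c)\|\le C\|x(c)\|$ for all $c$.

Let $\varphi$ be differentiable at a point $x\in X\cap O_d$. If $\varphi$ were affine on all complex lines in $X$ through $x$, it would be affine on $X$, as in the proof of Lemma \ref{base}, and hence linear on $V_d$. So $x$ belongs to a curved triple. By continuity, this triple can be chosen to avoid any given hyperplane which does not contain $x$.

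By (a) and homogeneity, there is $p_0\in X\cap O_d$ at which $\varphi$ has a differential that is not complex linear. Take a curved triple containing $p_0$, and let $\tau(p)$ be its translate by $p-p_0$, for $p\in X$ near $p_0$. Form the defects $m_p$ of these triples with fixed coefficients. Then $\|m_p\|$ is bounded, and $|\ip{m_p}{b_0}|$ is bounded away from zero. Hence
\[\|y\|\le C'\big(|\ip y{b_{\tau(p)}}|+|\ip y{b_0}|\big),\quad y\in Y,\]
with $C'$ independent of $p$. Together with \eqref{curved}, this shows that $\Phi$ is Lipschitz near $p_0$ in $X$, and so also in $V_d$. Since $\varphi$ is not holomorphic in any neighbourhood of $p_0$, Rademacher's theorem and (a) give hypothesis (II) of Lemma \ref{rigid}. Hypothesis (I) holds by (b), because all four-point sets are $Y$-solvable.

We obtain a unit vector $b_d\in Y$, a vector $f_d\in V_d$ and a hyperplane $V'$ such that $\ip{\Phi(x)}{b_d}=\ip x{f_d}$ on $O_d\setminus V'$. For a curved triple $\tau$ which avoids $V'$ we can therefore take $b_\tau=b_d$. The points of such triples are dense in $X$. So \eqref{curved} gives
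\[|\ip x{f_d}|\le\|x\|,\qquad|\ip{y(c)}{b_d}-\ip x{f_d}|\le\|x(c)-x\|,\quad x\in X,\ c\in\Omega.\]
Thus $\|f_d\|\le1$ and $|\ip{y(c)}{b_d}-\ip{x(c)}{f_d}|\le\dist(x(c),V_d)$. Any limit point of $(f_d,b_d)$, as $d\to\infty$, is a normalized solution on $\Omega$.

\medskip\noindent{\em The case $r\ge3$.}
By Lemma \ref{elim} and the induction hypothesis, we may assume that every $b\in Y$ is Lipschitz. Then $\Phi$ extends to a homogeneous Lipschitz map on $L_0$. Let $Y_0$ be the space of linear vectors and let $k$ be its codimension in $Y$. If $k=0$, we apply Lemma \ref{lin}.

If $k=1$, then $\Phi$ is not additive on some $O_d$, so some three points have a nonzero defect. This defect spans $Y\ominus Y_0$. Hence all sets with at most $2r-3$ points are $Y_0$-solvable. Since $2r-3\ge r=\dim Y_0+1$, Lemma \ref{lin} applies to $Y_0$.

If $k\ge2$, choose a two-dimensional $Y_2\perp Y_0$. For large $d$, no $\varphi_b$ with $0\ne b\in Y_2$ is linear on $V_d$. By continuity, the conclusion of Lemma \ref{rigid} fails for $P_{Y_2}\Phi$, while its hypothesis (II) holds by (a). So (b) gives points $p+t_ih$, $1\le i\le4$, with $p_0=1$, $h\in H$ and $t_1=0$, for which the vectors
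\[\big(1,t_i,P_{Y_2}\Phi(p+t_ih)\big)\in\mathbb C^2\oplus Y_2\]
are independent. This property survives small changes of $p\in L_0$ and of $t_2,t_3,t_4$. By Lemma \ref{base}, we may therefore assume that $p=x(c_*)$ for a base point $c_*$, and that no coordinate of $p+t_ih$ vanishes. Then $p+t_ih=x(c_i)$, where $c_1=c_*$ and each $c_i$ is obtained from $c_*$ by changing finitely many nonzero weights. In particular, $c_i\in\BT$.

The defects of these four points span a space of dimension two. Let $Y'$ be its orthogonal complement in $Y$. Then $\{c_*\}\cup A$ is $Y'$-solvable whenever $|A|\le2r-4=2\dim Y'$, and Lemma \ref{base} completes the proof.
\end{proof}

\section{Sharpness of the bounds}\label{s6}
In each of the following examples, $Y\subset L_0$ has dimension $r=\kappa+1$, meets $E_0$ nontrivially, and contains the range of every $s(c)^*$. We show that all sets with at most $N$ points are $Y$-solvable, while $\Omega$ is not. By Lemma \ref{dual}, this means that $\nu_0(s,A)\le\kappa$ for $|A|\le N$ and $\nu_0(s,\Omega)>\kappa$. Hence $N(\Omega,\kappa)>N$.

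The inequality $\nu_n(s,A)\le\kappa$ then holds at the other levels too: by \eqref{nest} for $n<0$, and because $\dim(Y\cap L_n)\le\kappa$ for $n>0$. So nothing is gained by testing all levels at once. Throughout, $\Omega$ has nonempty interior and $\varepsilon>0$ is small.

\begin{example}\label{ex1}
{\em $N(\Omega,\kappa)\ge\kappa+2$ for $q\ge2$, and $N(\Omega,\kappa)\ge2\kappa+2$ for $q=1$.}
By Lemma \ref{pert} (I), there are an interior point $e\ne0$ and $v\in E_{r-1}$ with $W_e^{r-1}v\ne0$. For $0\le j<r$ put $v_j=W_e^{r-1-j}v\in E_j$, and let $Y$ be the span of these vectors. Choose distinct nonzero numbers $\lambda_j$ with $c_j=\lambda_je\in\Omega$. Define
\[s(c_j)=\varepsilon\ip\cdot{v_j}v_j,\qquad s(c)=0\text{ elsewhere}.\]
A pair $(f,b)$ with $f=\sum a_kv_k$ and $b\in Y$ is a solution on $\{c_0,\dots,c_{r-1}\}$ if and only if
\[\sum_ka_k\lambda_j^k=\varepsilon\lambda_j^j\ip b{v_j},\quad0\le j<r.\]
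So every $f\in Y$ determines $b$, and $\|b\|\ge\|f\|$ when $\varepsilon$ is small.

On a set which misses $c_j$, the pair $(0,v_j)$ is a solution. Therefore all sets with at most $r$ points are $Y$-solvable. If $q=1$, we can also choose $f\in Y\setminus\{0\}$ so that $f^\wedge_0$ vanishes at any $r-1$ further points. So in this case all sets with at most $2r-1$ points are $Y$-solvable. On the other hand, for a solution on $\Omega$, the function $f^\wedge_0$ vanishes off a finite set. By Lemma \ref{pert} (II) we get $f=0$, and then $b=0$.
\end{example}

\begin{example}\label{ex2}
{\em $N(\Omega,0)\ge3$ for $q=1$.}
Let $Y=\mathbb C\chi_0$ and $s(c)=\varepsilon(1+|w_0|^2)^{-1}P_0$. Then $y(c)=\varepsilon\varphi(x(c))\chi_0$, where
\[\varphi(x)=\frac{x_0|x_0|^2}{|x_0|^2+|x_1|^2}\]
is homogeneous and Lipschitz on $L_0$. Since $a\varphi(x)+a'\varphi(x')=\varphi(ax)-\varphi(-a'x')$, we have $\|y\|\le\|x\|$ on $R(A)$ for $|A|\le2$ and small $\varepsilon$. So these sets are $Y$-solvable. The set $\Omega$ is not, because $\varphi$ is not affine on a set of the form \eqref{box}.
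\end{example}

\begin{example}\label{ex3}
{\em $N(\Omega,\kappa)\ge2\kappa+3$ for $q=1$ and bounded $\Omega$.}
Let $Y=\spa\{\chi_0,\dots,\chi_{r-1}\}$ and write $x=x(c)$. Since $x_{k-1}=0$ implies $x_k=0$, there is a diagonal operator $s(c)^*$ with range in $Y$ such that
\[y(c)=\varepsilon\sum_{k=1}^r\overline{x_k}\,\chi_{k-1}.\]
Any $2r$ vectors $(x_1,\dots,x_r)\in\mathbb C^r$ lie in a real affine hyperplane
\[\sum_{k=1}^r\big(\beta_kx_k+\overline{\beta_kx_k}\big)=\gamma,\qquad\sum_{k=1}^r|\beta_k|^2=1.\]
Here the real number $\gamma$ is bounded in terms of $\Omega$ and $r$. The pair
\[f=\varepsilon\Big(\gamma\chi_0-\sum_k\overline{\beta_k}\chi_k\Big),\qquad b=\sum_k\beta_k\chi_{k-1}\]
is a solution at these $2r$ points, and it is normalized when $\varepsilon$ is small. The set $\Omega$ is not $Y$-solvable, because a nonzero conjugate linear function is not complex affine on a set of the form \eqref{box}.
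\end{example}

\begin{example}\label{ex4}
{\em $N(\Omega,\kappa)\ge\kappa+3$ for $q\ge2$, $\kappa\ge1$ and $\Omega=\{c:\|c\|<1\}$.}
Choose unit vectors $v_k\in E_k$, $k=0,1,2$, orthonormal vectors $m_1,\dots,m_r\in E_0$, and distinct numbers $\lambda_1,\dots,\lambda_r\in(0,1)$. Let $Y=\spa\{m_j\}$ and define
\[W_{c_j}=\tfrac12\ip\cdot{v_1}v_0+\lambda_j\ip\cdot{v_2}v_1,\qquad s(c_j)=\varepsilon\ip\cdot{m_j}v_0,\]
with $s(c)=0$ elsewhere. As in Example \ref{ex1}, a set which misses some $c_j$ is $Y$-solvable, and $\Omega$ is not.

It remains to consider $A=\{c_1,\dots,c_r,e\}$, where $e\in\Omega$ differs from all $c_j$. Put $f=v_2-W_ev_2$ and $\lambda=\ip{W_ev_2}{v_1}$. Then
\[\|f\|\le\sqrt2,\qquad f^\wedge_0(e)=0,\qquad f^\wedge_0(c_j)=\tfrac12(\lambda_j-\lambda)v_0.\]
So $(f,b)$ is a solution on $A$ for $b=(2\varepsilon)^{-1}\sum_j(\lambda_j-\lambda)m_j$. Since $r\ge2$, we have $\|b\|\ge|\lambda_1-\lambda_2|/(4\varepsilon)\ge\sqrt2$ for small $\varepsilon$, independently of $e$. Thus all sets with at most $r+1$ points are $Y$-solvable.
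\end{example}

\begin{remark}
Take $r=1$ and $\lambda_1=2$ in Example \ref{ex4}, and add the point $c_1$ to the unit ball. Then $|\lambda_1-\lambda|\ge1$, and the same argument gives $N(\Omega,0)=3$. So Proposition \ref{conn} does not extend to all sets with nonempty interior.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (I) follows from Propositions \ref{upper} and \ref{conn} and Examples \ref{ex1} and \ref{ex4}. Statement (II) follows from Propositions \ref{gen} and \ref{full} and Examples \ref{ex1}, \ref{ex2} and \ref{ex3}.
\end{proof}

\end{document}
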